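\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Sv}{\mathbf{S}}
\newcommand{\Zv}{\mathbf{Z}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\onev}{\mathbf{1}}
\newcommand{\Db}{\bar{D}}
\newcommand{\Dt}{\tilde{D}}
\newcommand{\RWS}{R^*_{\mathrm{WS}}}
\newcommand{\RGWS}{R^*_{\mathrm{GWS}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Distributed Lossy Averaging via Power Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short proofs are given of the main results of Su and El Gamal on lossy averaging of Gaussian sources in an $m$-node network: the lower bound on the rate of weighted-sum protocols, and the lower and upper bounds on the rate of gossip-based protocols. The distortion of a node's estimate equals its power minus $1/m$, so it is enough to follow powers. In particular, the upper bound comes from two scalar balance equations. All three bounds are obtained with their original constants. The gossip lower bound needs $m\ge3$, and is shown to be false for $m=2$. The same argument removes the $\log\log m$ gap between the gossip bounds for the complete graph.
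\end{abstract}

\section{Introduction}

In distributed averaging, each of $m$ nodes holds some data, and all of them must learn the mean by talking to their neighbors. Su and El Gamal~\cite{SuElGamal} asked how many bits per node this takes when the data are Gaussian and a mean squared error $D$ is allowed. Their main results \cite[Theorems 2 and 3]{SuElGamal} concern protocols in which pairs of nodes repeatedly exchange quantized estimates and average them. These results show that such protocols cost a factor of order $\log m$ more than a centralized one.

The original proofs follow the coefficient of each source and each quantization noise through the network. The lower bounds use a convex program and an induction that removes the noises one at a time. The upper bound uses a convolution inequality, which a further induction turns into a four-term estimate. We follow only powers. Their product falls by a factor of at most four per round, which bounds the number of rounds. Their sum falls through averaging and rises through quantization, and comparing these two effects gives the upper bound.

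Section~\ref{sec-def} sets up the model and lists the results, and Section~\ref{sec-prev} describes the earlier ideas that we use. Section~\ref{sec-ws} proves the three bounds and then sharpens the upper one. The Appendix supplies the random coding argument, so that no result of~\cite{SuElGamal} is assumed. We write $\log$ for the binary logarithm and $\ln$ for the natural one.

\section{Definitions and Summary of Results}
\label{sec-def}

The model is that of~\cite{SuElGamal}. The network is a connected graph without self loops on $m\ge2$ nodes. The nodes observe independent white Gaussian sources $X_1,\ldots,X_m$ of unit power, and each wants to estimate $S=(1/m)\sum_iX_i$.

A \emph{weighted-sum protocol} consists of a number of rounds $T$, a random edge sequence $\ev=(e_1,\ldots,e_T)$ independent of the sources, and a normalized local distortion $d\in(0,1)$. Put
\[
\delta=\frac{d}{1-d},\qquad S_i(0)=X_i,\qquad P_i(t)=\E\bigl(S_i(t)^2\mid\ev\bigr).
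\]
If $e_{t+1}=\{i,j\}$, node $i$ describes its estimate to node $j$ through the test channel $(1-d)(S_i(t)+Z_i(t))$, and node $j$ does likewise. Given $\ev$, the noise $Z_i(t)$ is $\mathcal N(0,\delta P_i(t))$ and is independent of the sources and of the other noises. The new estimates are
\begin{equation}
\label{eq-update}
S_i(t+1)=\frac{S_i(t)+S_j(t)+Z_j(t)}{2},\qquad
S_j(t+1)=\frac{S_i(t)+S_j(t)+Z_i(t)}{2},
\end{equation}
and all other estimates stay as they are.

A node is \emph{active} if it takes part in some round, and \emph{idle} otherwise. An active node outputs $S_i(T)$. An idle node outputs $X_i/m$, which has mean squared error
\[
D_0=\frac{m-1}{m^2}.
\]
Let $D_i$ be the mean squared error of the output of node $i$ given $\ev$. As in~\cite{SuElGamal}, the rate and distortion of the protocol are those of its $2T$ test channels:
\begin{equation}
\label{eq-rate}
R=\frac Tm\log\frac1d,\qquad \Db=\frac1m\sum_{i=1}^m\E(D_i).
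\end{equation}
The Appendix shows that Gaussian block codes attain these values. The infimum of $R$ subject to $\Db\le D$ is denoted by $\RWS(D)$.

The protocol is \emph{gossip-based} if, independently in each round, a uniformly chosen node $i$ calls a neighbor $j$ with probability $Q_{ij}$, for a fixed stochastic matrix $Q$. The infimum over these protocols is $\RGWS(D)$. For $D\ge D_0$ both functions vanish, since we may take $T=0$. For $D<D_0$ we must have $T\ge1$.

In vector form, \eqref{eq-update} reads $\Sv(t+1)=A(t+1)\Sv(t)+\Zv(t+1)$. Here $A(t)$ averages the two coordinates in $e_t$. It is an orthogonal projection of rank $m-1$ that fixes the all-ones vector $\onev$. Let $J=\onev\onev^\top/m$. For a gossip-based protocol, let $\lambda_2$ be the second largest eigenvalue of $A=\E(A(1))$, and let $\gamma=1-\lambda_2$ be the \emph{gap}. The positive semidefinite matrix $I-A$ has trace one and annihilates $\onev$, so
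\begin{equation}
\label{eq-gap}
\gamma\le\frac1{m-1}.
\end{equation}
The gap of the network is the largest gap over all $Q$. It is positive because the graph is connected.

By \eqref{eq-update}, given $\ev$, every $S_i(t)$ is a convex combination of the sources plus a nonnegative combination of the noises. Hence $\E(S_i(t)S\mid\ev)=1/m=\E(S^2)$, which gives the basic identity
\begin{equation}
\label{eq-power}
\E\bigl((S_i(t)-S)^2\mid\ev\bigr)=P_i(t)-\frac1m.
\end{equation}
We write $\Dt=(1/m)\E\|\Sv(T)-S\onev\|^2$ for the distortion before the idle nodes rescale, and $\rho$ for the expected fraction of idle nodes. Rescaling lowers the error of an idle node from $1-1/m$ to $D_0$, so
\begin{equation}
\label{eq-raw}
\Dt=\Db+(1-1/m)^2\rho.
\end{equation}

\subsection{Summary of Results}

\noindent\emph{Section~\ref{sec-lower}}: For $0<D<D_0$ we prove (Theorem~\ref{thm-ws}, which is \cite[Theorem 2]{SuElGamal})
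\begin{equation}
\label{eq-ws}
\RWS(D)\ge\frac12\left(\log\frac1{\sqrt D+1/m}\right)\left(\log\frac1{4mD}\right).
\end{equation}

\noindent\emph{Section~\ref{sec-gossip}}: We prove (Theorem~\ref{thm-gws}, which is \cite[Theorem 3]{SuElGamal})
\begin{align}
\RGWS(D)&\ge\frac{m-1}{2m}\left(\ln\frac{m-1}{mD}\right)\left(\log\frac1{4mD}\right),\label{eq-glower}\\
\RGWS(D)&\le\frac1{m\gamma}\left(\ln\frac2D\right)\left(\log\frac{\ln(2/D)}{m^2\gamma D}\right).\label{eq-gupper}
\end{align}
The first holds for $m\ge3$ and $D<1/(4m)$. The second holds for all $D<D_0$ once $m$ exceeds an absolute constant.

\medskip
\noindent\emph{Section~\ref{sec-sharp}}: We give an upper bound that is valid for every $m$ (Proposition~\ref{prop-sharp}). For the complete graph it yields $\RGWS(D)\sim\ln(1/D)\log(1/(mD))$ as $m\to\infty$ and $mD\to0$ (Corollary~\ref{cor-complete}).

\section{Relationship to Previous Work}
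\label{sec-prev}

The only earlier proofs of \eqref{eq-ws}--\eqref{eq-gupper} that we know of are those in~\cite{SuElGamal}. We keep three of their ideas: bounding $T$ and $d$ separately, applying Cauchy--Schwarz to noise that stays in the sum of the estimates, and combining a trace computation with Jensen's inequality. Later rate distortion work has treated tree networks~\cite{YangGK} and the optimization of source codes for consensus~\cite{Pilgrim}.

For noiseless averaging, Shi, Li, Johansson and Johansson~\cite{ShiLJJ} show that exact agreement takes $(m/2)\log m$ rounds when $m$ is a power of two. Like~\cite{SuElGamal}, they follow the weight that a node gives to its own source. Movassagh, Szegedy and Wang~\cite{MovassaghSW} obtain the same leading term for approximate agreement in $L^1$ by an entropy argument. Lemma~\ref{lm-rounds} is a mean square counterpart of these results.

Bounding the loss of squared norm in one round by the spectral gap is standard~\cite{BoydGPS,AldousL}. So is the second moment operator of Lemma~\ref{lm-jensen}; see~\cite{BoydGPS,FagnaniZ}, and~\cite{CarliFFZ} for quantized gossip. The closest precedent for Lemma~\ref{lm-balance} is the work of Frasca and Hendrickx~\cite{FrascaH}, who control the drift of the network mean by charging it to the decrease in disagreement. Their drift comes from updates that preserve the mean only in expectation. We apply the same idea to noise whose power is proportional to that of the signal.

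\section{Weighted-Sum Protocols}
\label{sec-ws}

\subsection{Lower Bound on $\RWS(D)$}
\label{sec-lower}

In view of \eqref{eq-rate}, we need an upper bound on $d$ and a lower bound on $T$.

\medskip
\begin{lemma}
\label{lm-noise}
Every weighted-sum protocol with $T\ge1$ satisfies
\[
\Db\ge\frac{\delta}{4m}+\frac{2m-1}{m^2}\,\rho.
\]
In particular, $d\le4m\Db$.
\end{lemma}

\begin{IEEEproof}
Fix $\ev$, let $\Ac$ be the set of active nodes, and let $k=|\Ac|$. By \eqref{eq-update}, $\sum_{i\in\Ac}(S_i(T)-S)$ equals $\sum_{i\in\Ac}X_i-kS$ plus half the sum of all the noises. The first part has variance $k(m-k)/m$. The second has variance at least $k\delta/4$, because the first message of each active node carries noise of variance $\delta$. By Cauchy--Schwarz, $\sum_{i\in\Ac}D_i\ge(m-k)/m+\delta/4$. Add $(m-k)D_0$ for the idle nodes, divide by $m$, and average over $\ev$.
\end{IEEEproof}

\medskip
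\begin{lemma}
\label{lm-rounds}
Every weighted-sum protocol satisfies $T\ge(m/2)(1-\Db/D_0)\log m$.
\end{lemma}

\begin{IEEEproof}
Fix $\ev$. The estimates are nonnegative combinations of independent centered variables, so they are nonnegatively correlated. When $i$ and $j$ meet, both new powers are therefore at least $(P_i+P_j)/4\ge\frac12\sqrt{P_iP_j}$. It follows that
\begin{equation}
\label{eq-product}
\prod_{i=1}^mP_i(T)\ge4^{-T}.
\end{equation}
On the other hand, $P_i(T)\le m^{D_i/D_0-1}$ for every $i$. For an idle node both sides equal one. For an active node, \eqref{eq-power} gives $mP_i(T)=1+mD_i\le e^{mD_i}\le m^{D_i/D_0}$, since $mD_0=1-1/m\le\ln m$. Substitute in \eqref{eq-product}, take logarithms, and average over $\ev$.
\end{IEEEproof}

\medskip
\begin{theorem}
\label{thm-ws}
The bound \eqref{eq-ws} holds for every network and all $0<D<D_0$.
\end{theorem}

\begin{IEEEproof}
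Since $\sqrt D+1/m<1$, the bound is trivial unless $D<1/(4m)$. In that range it follows from \eqref{eq-rate} and Lemmas~\ref{lm-noise} and~\ref{lm-rounds}, provided that $m^{D/D_0}\le1+m\sqrt D$. The left side is convex in $D$ and the right side is concave, so we need only check the endpoints. At $D=0$ the two sides agree. At $D=1/(4m)$, using $m\le2^{m-1}$ and the inequality of arithmetic and geometric means,
\[
m^{D/D_0}=\bigl(m\cdot m^{1/(m-1)}\bigr)^{1/4}\le(4m)^{1/4}\le1+\sqrt m/2.
\]
\end{IEEEproof}

\subsection{Bounds on $\RGWS(D)$}
\label{sec-gossip}

We first bound the distortion $\Dt$ of a gossip-based protocol from below and from above. Expectations now include the choice of edges.

\medskip
\begin{lemma}
\label{lm-jensen}
For $m\ge3$, every gossip-based protocol satisfies
\[
\Dt\ge\frac{m-1}m\,q^T,\qquad\text{where } q=\frac{m-2}{m-1}.
\]
\end{lemma}

\begin{IEEEproof}
Give the $m\times m$ matrices the trace inner product, and let $\Phi(K)=\E(A(1)KA(1))$. The operator $\Phi$ is an average of orthogonal projections, so it is self-adjoint and positive semidefinite. Let $\Gamma=A(T)\cdots A(1)$ and $\Pi=I-J$, so that $\Gamma-J=\Gamma\Pi=\Pi\Gamma$. Discarding the noise, which is uncorrelated with the sources given $\ev$, we get
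\[
m\Dt\ge\E\tr(\Gamma\Pi\Gamma^\top)=\langle\Pi,\Phi^T(\Pi)\rangle
\ge\langle\Pi,\Pi\rangle\left(\frac{\langle\Pi,\Phi(\Pi)\rangle}{\langle\Pi,\Pi\rangle}\right)^T.
\]
The last step is Jensen's inequality in an eigenbasis of $\Phi$. Finally, $\langle\Pi,\Pi\rangle=m-1$ and $\langle\Pi,\Phi(\Pi)\rangle=\tr(A-J)=m-2$.
\end{IEEEproof}

\medskip
\begin{lemma}
\label{lm-balance}
For a gossip-based protocol with gap $\gamma>0$, put
\[
\beta=\delta\left(\frac5{8m\gamma}+\frac32\right),\qquad b=\beta\left(2+\frac{\gamma T}m\right).
\]
If $b<1$, then
\begin{equation}
\label{eq-dist}
\Db\le\Dt\le e^{-(1-\beta)\gamma T}+\frac{b}{m(1-b)}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $p_t=\E\|\Sv(t)\|^2$ be the total power and $y_t=\E\|J\Sv(t)\|^2$ its component along $\onev$, so that $p_0=m$ and $y_0=1$. Let $i$ call $j$ in round $t+1$. This random pair is independent of $\Sv(t)$. The power removed by averaging and the power added by quantization are
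\[
g_t=\tfrac12\E\bigl((S_i(t)-S_j(t))^2\bigr),\qquad
z_t=\tfrac\delta4\E\bigl(S_i(t)^2+S_j(t)^2\bigr).
\]
Averaging preserves $J\Sv(t)$, and the two new noises are uncorrelated with each other and with the past. Hence
\begin{equation}
\label{eq-balance}
p_{t+1}=p_t-g_t+z_t,\qquad y_{t+1}=y_t+z_t/m.
\end{equation}
By the definition of the gap,
\begin{equation}
\label{eq-g}
g_t=\E\bigl(\Sv(t)^\top(I-A)\Sv(t)\bigr)\ge\gamma(p_t-y_t).
\end{equation}
For real $u,v$ we have $u^2+v^2\le\frac52u^2+3(u-v)^2$, the difference being $(3u-2v)^2/2$. Since the caller $i$ is uniform, this and \eqref{eq-g} give
\begin{equation}
\label{eq-z}
z_t\le\delta\left(\frac{5p_t}{8m}+\frac32g_t\right)\le\beta(g_t+\gamma y_t).
\end{equation}

By \eqref{eq-balance}, $y_t$ is nondecreasing and $\sum_{t<T}g_t=my_T-p_T\le my_T$. Summing \eqref{eq-z} over $t<T$ thus gives $m(y_T-1)\le\beta(m+\gamma T)y_T$, that is, $y_T\le1/(1-b+\beta)$. Inserting \eqref{eq-z} and then \eqref{eq-g} in \eqref{eq-balance} gives
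\[
p_{t+1}\le\bigl(1-(1-\beta)\gamma\bigr)p_t+\gamma y_T\qquad(t<T).
\]
Therefore
\[
p_T\le me^{-(1-\beta)\gamma T}+\frac{y_T}{1-\beta}\le me^{-(1-\beta)\gamma T}+\frac1{1-b}.
\]
By \eqref{eq-power}, $\Dt=(p_T-1)/m$, and by \eqref{eq-raw}, $\Db\le\Dt$.
\end{IEEEproof}

\medskip
For the lower bound we must also check that rescaling at the idle nodes gains little.

\medskip
\begin{lemma}
\label{lm-idle}
If $m\ge3$ and a gossip-based protocol has $\Db<1/(4m)$, then $\Dt\le c_m\Db$, where $c_m=\min\{m^2/(2m-1),\,5\}$.
\end{lemma}

\begin{IEEEproof}
Lemma~\ref{lm-noise} and \eqref{eq-raw} give $\Dt\le m^2\Db/(2m-1)<1/4$. Lemma~\ref{lm-jensen} then gives $q^{T+1}\le\Dt<1/4\le q^{m-1}$, so $T\ge m-1$.

Node $i$ takes part in each round with some probability $\pi\ge1/m$, and so $T\pi\ge1-\pi$. It is therefore at least as likely to take part exactly once as to be idle. If it takes part exactly once, the coefficient of $X_i$ in $S_i(T)$ is $1/2$, and $D_i\ge(1/2-1/m)^2=1/4-D_0$. If it is idle, $D_i=D_0$. Hence $\E(D_i)\ge\Prob\{i\text{ is idle}\}/4$. Thus $\rho\le4\Db$, and \eqref{eq-raw} gives $\Dt\le5\Db$.
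\end{IEEEproof}

\medskip
\begin{theorem}
\label{thm-gws}
There is an absolute constant $m_0$ such that, for every connected network with gap $\gamma$,
\begin{itemize}
\item[(i)] the lower bound \eqref{eq-glower} holds if $m\ge3$ and $0<D<1/(4m)$;
\item[(ii)] the upper bound \eqref{eq-gupper} holds if $m\ge m_0$ and $0<D<D_0$.
\end{itemize}
\end{theorem}

\begin{IEEEproof}
(i) Suppose that $\Db\le D$, and put $x=(m-1)/(mD)>4m-4$. Lemma~\ref{lm-noise} gives $d\le4mD$, and Lemmas~\ref{lm-jensen} and~\ref{lm-idle} give
\begin{equation}
\label{eq-T}
T\ln(1/q)\ge\ln(x/c_m).
\end{equation}
We need $T\ge\frac{m-1}2\ln x$. Let $\theta_m=\frac{m-1}2\ln(1/q)$, which decreases in $m$ from $\theta_3=\ln2$. By \eqref{eq-T}, it suffices that $c_m\le(4m-4)^{1-\theta_m}$. The right side increases in $m$. For $m=3,\ldots,9$ it exceeds $1.8$, $2.6$, $3.2$, $3.7$, $4.2$, $4.6$ and $5$, respectively, so it is at least $c_m$ for all $m\ge3$.

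(ii) Put $L=\ln(2/D)$ and $\eta=m^2\gamma D$. From $D<D_0$ and \eqref{eq-gap} we have
\begin{equation}
\label{eq-ranges}
mD<1,\qquad \eta<1,\qquad \eta\le2mD,\qquad L>\max\{2,\ln m\}.
\end{equation}
The estimates below, as $m\to\infty$, are thus uniform in $D$ and in the network. Take a matrix $Q$ with gap $\gamma$, and set
\[
d=\frac{1.1\,\eta}L,\qquad T=\left\lfloor\frac{L+2\eta}\gamma\right\rfloor.
\]
Then $d\to0$, so for large $m$,
\[
\beta L=\frac{1.1}{1-d}\left(\frac58mD+\frac32\eta\right)\le0.69\,mD+2\eta\le5mD.
\]
Consequently $(1-\beta)\gamma T\ge L-0.69-o(1)$ and $b\le10mD(1/L+1/m)=o(mD)$. By \eqref{eq-dist}, $\Db\le(e^{0.69}/2+o(1))D$. This is below $D$ for large $m$, because $0.69<\ln2$. The rate satisfies
\[
m\gamma R\le(L+2\eta)\log\frac L{1.1\,\eta}
\le L\log\frac L\eta+L\left(\frac{2\eta}L\log\frac L\eta-\log1.1\right).
\]
Since $L/\eta\to\infty$, the last term is negative for large $m$, and \eqref{eq-gupper} follows.
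\end{IEEEproof}

\medskip
\noindent\emph{Remarks}:
\begin{enumerate}
\item The condition $m\ge3$ is not stated in~\cite{SuElGamal}, but it is necessary. For $m=2$, one round has distortion $\delta/4$, so $\RGWS(D)\le\frac12\log(1+1/(4D))$. This violates \eqref{eq-glower} for small $D$.

\item In~\cite{SuElGamal} the threshold in (ii) is written $m(D)$, and the case $D\ge D_0$ is handled by the zero-rate protocol. A fixed $D$ falls in that case for all large $m$. The content of the bound therefore lies in distortions $D<D_0$ that vary with $m$, and (ii) covers all of them.

\item The lower bound proofs in~\cite{SuElGamal} take the output of every node to be $S_i(T)$. Under that convention, Lemma~\ref{lm-idle} and the numerical check in (i) can be dropped, since Lemma~\ref{lm-jensen} alone gives $T\ge(m-2)\ln x\ge\frac{m-1}2\ln x$.

\item The proof of \cite[Lemma 6]{SuElGamal} uses $z_t=\delta p_t/(2m)$. This presumes that every node takes part in a round with probability $2/m$, which fails for the star. Inequality \eqref{eq-z} holds for every $Q$ with a positive gap.

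\item Lemma~\ref{lm-balance} and the Appendix do not use the Gaussian law of the sources. As in \cite[Corollary 1]{SuElGamal}, the upper bound therefore holds for any independent i.i.d.\ sources of zero mean and unit power.
\end{enumerate}

\subsection{Removing the $\log\log m$ Factor}
\label{sec-sharp}

Su and El Gamal ask whether the factor $\log\log m$ that can separate \eqref{eq-glower} from \eqref{eq-gupper} on the complete graph is necessary. Another choice of parameters in Lemma~\ref{lm-balance} shows that it is not.

\medskip
\begin{proposition}
\label{prop-sharp}
For every connected network with gap $\gamma$ and all $0<D<D_0$,
\[
\RGWS(D)\le\frac1m\left\lceil\frac{(1+mD)L}\gamma\right\rceil\log\frac{36(1+L/m)}{m^2\gamma D},
\qquad\text{where } L=\ln\frac2D.
\]
\end{proposition}

\begin{IEEEproof}
Take $T=\lceil(1+mD)L/\gamma\rceil$, and choose $\delta$ so that $b=mD/3$. Then $\beta\le mD/6$, so $(1-\beta)\gamma T\ge L$, and each term in \eqref{eq-dist} is at most $D/2$. By \eqref{eq-gap} and \eqref{eq-ranges}, $m\gamma\le2$ and $\gamma T\le3L$. Hence
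\[
\frac1d=1+\frac1\delta\le1+\frac4{m\gamma\beta}
\le1+\frac{12(2+3L/m)}{m^2\gamma D}\le\frac{36(1+L/m)}{m^2\gamma D}.
\]
\end{IEEEproof}

\medskip
\begin{corollary}
\label{cor-complete}
For the complete graph, the ratio of $\RGWS(D)$ to $\ln(1/D)\log(1/(mD))$ lies between two positive absolute constants for all $m\ge3$ and $0<D\le1/(8m)$. It tends to one as $m\to\infty$ and $mD\to0$.
\end{corollary}

\begin{IEEEproof}
Uniform $Q$ gives $\gamma=1/(m-1)$. Apply Lemma~\ref{lm-noise} and \eqref{eq-T} with $\ln(1/q)\le1/(m-2)$, and Proposition~\ref{prop-sharp} with $L/m\le1+\ln(1/(mD))$. We obtain
\begin{align*}
\RGWS(D)&\ge\frac{m-2}m\left(\ln\frac{m-1}{5mD}\right)\left(\log\frac1{4mD}\right),\\
\RGWS(D)&\le(1+mD)\left(\ln\frac2D\right)\left(\log\frac{36\bigl(2+\ln(1/(mD))\bigr)}{mD}\right).
\end{align*}
Both claims follow.
\end{IEEEproof}

\section{Conclusion}

The bounds of Su and El Gamal on weighted-sum protocols follow from a few inequalities for the powers of the estimates. The same inequalities determine the gossip rate on the complete graph asymptotically. Our lower bounds rely on a fixed local distortion $d$ and on codes that ignore the receiver's side information. They do not answer the questions in~\cite{SuElGamal} about time-varying $d$ and Wyner--Ziv coding.

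\appendix[Gaussian Codes Attain the Test Channel Values]

We use the classical geometric view of Gaussian codebooks~\cite{Sakrison,Lapidoth}. Fix $\ev$, and let the block length $n$ tend to infinity. For a message whose test channel input has power $P$, draw a fresh codebook of $\lceil2^{nr}\rceil$ independent $\mathcal N(0,(1-d)PI_n)$ words. Call a word $\hat s$ \emph{typical} with the sender's block $s$ if $\|\hat s\|^2/n$ is within $n^{-1/3}$ of $(1-d)P$ and the cosine of the angle between $s$ and $\hat s$ is within $n^{-1/3}$ of $\sqrt{1-d}$. The sender transmits the index of the first typical word. If there is none, it transmits an extra index that is decoded as zero. The receiver adds $\hat s/(2(1-d))$ to half of its own block.

The length and direction of a word are independent, and the cosine has density proportional to $(1-c^2)^{(n-3)/2}$. For every $s\ne0$, a word is therefore typical with the same probability $d^{n/2}e^{o(n)}$. The probability of finding a typical word tends to one if $r>\frac12\log(1/d)$, and to zero if $r<\frac12\log(1/d)$. Summing over the $2T$ messages and dividing by $m$ gives the rate in \eqref{eq-rate}.

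Let $r>\frac12\log(1/d)$. We claim that all inner products among source blocks and descriptions, divided by $n$, converge in probability to the corresponding second moments of the test channel model. For source blocks this is the law of large numbers. Suppose that the claim holds before a given message. The sender's block $s$ is a fixed linear combination of earlier blocks, so $\|s\|^2/n\to P$. Write its description as $\hat s=as+w$ with $w\perp s$. Typicality gives $a\to1-d$ and $\|w\|^2/n\to d(1-d)P$. Given the earlier blocks, the law of $w$ is invariant under the rotations that fix $s$. Given also $\|w\|$, the mean of $\langle w,v\rangle^2$ is then at most $\|w\|^2\|v\|^2/(n-1)$ for each earlier block $v$, so $\langle w,v\rangle/n\to0$. These limits are the moments of $(1-d)(S_i(t)+Z_i(t))$, and the claim follows by induction.

Since $\|\hat s\|^2/n$ is bounded, the per-letter squared errors are uniformly integrable. The expected distortion of node $i$ therefore tends to $D_i$. For each $n$, some fixed choice of codebooks has average distortion no larger than the ensemble mean.

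\end{document}
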